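\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{const}[subsection]{Construction}
\newtheorem{quest}[subsection]{Question}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ol}{\overline}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
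\title[Conic and quadric bundles over imperfect fields]{Unirationality of conic and quadric bundles over imperfect large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large fields $k$ of characteristic $p$ over which every Severi--Brauer fibration over the projective line with a smooth rational point is unirational: they are the fields with $[k:k^p]\leq p$. For $p=2$, the corresponding statement for quadric bundles of rank $N$ holds precisely when $N>[k:k^2]$. The total space is not assumed to have a smooth projective model. The positive results come from a general existence theorem for rational multisections, proved by a Frobenius base change that enlarges the residue fields of the bad fibers.
\end{abstract}
\maketitle

\section{Introduction}

A conic bundle over $\P^1_k$ is unirational exactly when it contains a $k$-rational curve that dominates the base. Whether a single smooth rational point forces the existence of such a curve is an old problem, which goes back to Iskovskikh \cite{Isk}. In the language of algebras, it asks whether a central simple algebra over $k(t)$ that splits at a rational point has a splitting field of the form $k(s)$.

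\subsection{Fibrations with a smooth projective model}

Iskovskikh \cite{Isk} answered the question for the real numbers, and Yanchevskii treated local fields and several other classes of fields \cite{Yan85,Yan92}. Over an arbitrary field of characteristic different from $2$, Koll\'ar and Mella \cite{KM} proved unirationality when there are at most seven singular fibers.

Recall that $k$ is \emph{large} if every $k$-scheme of finite type with a $k((z))$-point has a $k$-point \cite{Pop}. Separably closed fields, pseudo algebraically closed fields, and local fields are large. Over such fields, the deformation method of Koll\'ar \cite{Kol99} produces very free rational curves through any rational point of a smooth projective separably rationally connected variety. This answers the question over large fields whenever the total space has a smooth projective model.

\subsection{Fibrations without a smooth projective model}

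Over an imperfect field, such a model need not exist, even for a surface fibered in smooth conics. The problem then has content already for separably closed $k$. For comparison, a smooth projective geometrically rational surface over such a field is rational by Coombes \cite{Coo}. The source of the difficulty is the failure of Tsen's theorem: if $p=2$ and $b\notin k^2$, then the conic $x^2+x+by^2=t$ has no $k(t)$-point. There may therefore be no section to which Koll\'ar's method could be applied.

In this paper we settle the problem over all large fields of positive characteristic. By a \emph{fibration} we mean a smooth projective geometrically integral variety $X$ over $k(t)$. It is \emph{locally pointed} if it acquires a point under some $k$-embedding $k(t)\to k((z))$. This holds as soon as some model of the total space has a smooth $k$-point. It \emph{has a rational multisection} if it acquires a point under some $k$-embedding $k(t)\to k(s)$.

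\begin{thmalpha}[See Corollary \ref{main.2}]
\label{thm.A}
Let $k$ be a large field of characteristic $p$ with $[k:k^p]\leq p$, and let $X$ be a locally pointed fibration that is stably rational over $\ol{k}(t)$. Then $X$ has a rational multisection.
\end{thmalpha}

This applies to $\F_q((b))$ and to the separable closure of the function field of a curve over a perfect field. No condition is imposed on the number or the type of the bad fibers.

The proof uses the substitution $t=s^q+\beta$, where $q$ is a power of $p$. Over a perfect field it is totally ramified everywhere. Over an imperfect field and for suitable $\beta$, it has ramification index one at every bad point, and it enlarges the residue field instead. As $q$ grows, the degree of imperfection of these residue fields drops by one, while the base stays rational. Passing to a more perfect residue field is a familiar device in local ramification theory, see e.g.\ \cite{Bor}. What we need is that a single rational cover does this at all bad points. Once the local obstructions are gone, N\'eron's smoothening process and weak approximation give a free section over a separable extension of $k$, and we finish with Koll\'ar's argument.

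\subsection{The role of the degree of imperfection}

The hypothesis on $k$ in Theorem \ref{thm.A} cannot be weakened.

\begin{thmalpha}[See Theorem \ref{sharp.1}]
\label{thm.B}
Let $k$ be a large field of characteristic $p$. Then every locally pointed Severi--Brauer variety over $k(t)$ has a $k$-unirational total space if and only if $[k:k^p]\leq p$.
\end{thmalpha}

For quadrics, the method gives the exact answer in every dimension.

\begin{thmalpha}[See Theorem \ref{sharp.2}]
\label{thm.C}
Let $k$ be a large field of characteristic $2$, and let $N\geq 3$. Then every locally pointed smooth quadric in $\P^{N-1}_{k(t)}$ has a $k$-unirational total space if and only if $N>[k:k^2]$.
\end{thmalpha}

The counterexamples do not require $k$ to be large. The simplest one is
\begin{equation}
\label{intro.1}
x^2+x+by^2=ct^4
\end{equation}
over $\F_2(b,c)$. This surface is smooth and geometrically rational. Its rational points are infinite in number, but they all lie on the conic $t=0$, see Remark \ref{counter.5}. It is also a unipotent group, namely an extension of $\G_a$ by a rational group. Rosengarten \cite{Ros} found that the unirationality of extensions of unirational groups depends on whether the degree of imperfection exceeds one, and our counterexamples are instances of that phenomenon. We give a direct proof. The main content of Theorems \ref{thm.B} and \ref{thm.C} is the positive direction, where no group structure is available.

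\subsection{Fields that are not large}

We do not settle Iskovskikh's question for smooth projective surfaces over fields that are not large, such as global fields. Over such fields we obtain only the following special case, which however allows a base of any dimension. See Definition \ref{counter.1} for the cyclic algebra $[f,b)$.

\begin{thmalpha}[See Corollary \ref{affine.2}]
Let $k$ be a field of characteristic $p$ with $p$-basis $\{b\}$, and let $f\in k[t_1,\ldots,t_n]$ satisfy $f(0)=0$. Then the Severi--Brauer variety of $[f,b)$ has a $k$-unirational total space.
\end{thmalpha}

\subsection*{Notation and conventions}

All fields have characteristic $p>0$. The \emph{$p$-degree} of a field $E$ is the number $r$ with $[E:E^p]=p^r$. We fix a field $k$ and use the following notation.

\medskip
\begin{tabular}{l|l}
$k^s\subset\ol{k}$ & separable and algebraic closures of $k$\\
$K$ & the field $k(t)$\\
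$\cO_v$ & local ring of $\P^1_k$ at a closed point $v$\\
$K_v^{\sh}$ & fraction field of a strict henselization of $\cO_v$\\
$X_g$ & base change of a $K$-scheme $X$ along $t\mapsto g$, for $g\in k(s)-k$
\end{tabular}

\section{Fibrations and their local points}

We begin by fixing terminology and by reducing unirationality to the existence of a rational multisection.

We use two consequences of the implicit function theorem over a complete discretely valued field $F$. A smooth morphism of $F$-varieties is open on $F$-points. Moreover, if $Y$ is smooth and irreducible over $F$, then every nonempty open subset of $Y(F)$ is Zariski dense in $Y$.

\begin{df}
A \emph{fibration} is a smooth projective geometrically integral $K$-scheme $X$. A \emph{total space} of $X$ is an integral $k$-variety with function field $K(X)$.
\begin{enumerate}
\item $X$ is \emph{locally pointed} if $X(k((z)))\neq\emptyset$ for some $k$-embedding $K\to k((z))$.
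\item $X$ \emph{has a rational multisection} if $X_g(k(s))\neq\emptyset$ for some $g\in k(s)-k$.
\end{enumerate}
Every fibration extends to a smooth projective morphism $X_U\to U$ with nonempty fibers, for some dense open $U\subset\A^1_k$.
\end{df}

\begin{lem}
\label{local.1}
Let $F$ be a henselian discretely valued field with completion $\widehat{F}$, and let $Y$ be a smooth $F$-scheme. If $Y(\widehat{F})\neq\emptyset$, then $Y(F)\neq\emptyset$.
\end{lem}
\begin{proof}
Shrinking $Y$ around the given point, we may assume that there is an \'etale morphism $Y\to\A^n_F$. The image of $Y(\widehat{F})$ in $\widehat{F}^n$ is open and nonempty, so it contains a point of $F^n$. A preimage in $Y(\widehat{F})$ is defined over a finite separable extension of $F$ inside $\widehat{F}$. Since $F$ is henselian, this extension is $F$.
\end{proof}

\begin{lem}
\label{local.2}
Let $X$ be a fibration.
\begin{enumerate}
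\item If some total space of $X$ has a smooth $k$-point, then $X$ is locally pointed.
\item If $X$ is locally pointed, then $X_g$ has a point over $k((1/s))$ for some $g\in k(s)-k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose \'etale coordinates centered at the point, and send them to elements of $zk[[z]]$ that are algebraically independent over $k$. Hensel's lemma gives a $k((z))$-point whose image is the generic point of the total space. This is a $k$-embedding $K(X)\to k((z))$.

(2) The image of $X_U(k((z)))$ in $k((z))$ is open and nonempty, so it contains a nonconstant Laurent polynomial $\tau(z)$. Take $g(s):=\tau(1/s)$.
\end{proof}

\begin{lem}
\label{local.3}
Let $X$ be a Severi--Brauer variety or a smooth quadric of positive dimension over $K$. Then a total space of $X$ is $k$-unirational if and only if $X$ has a rational multisection, provided that $k$ is infinite.
\end{lem}
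\begin{proof}
If $X_g$ has a $k(s)$-point, then it is rational over $k(s)$. Its function field is therefore purely transcendental over $k$, and it contains $K(X)$.

Conversely, let $\A^n_k\dashrightarrow X_U$ be dominant. Choose two $k$-points in its domain of definition with different images in $U$, and restrict the map to the line joining them.
\end{proof}

Large fields and imperfect fields are infinite, so the last hypothesis will always be satisfied.

\section{Frobenius base change at the bad fibers}

A fibration with a section over $k^s$ has a point over every $K_v^{\sh}$. In this section we arrange this necessary condition by a purely inseparable base change.

\begin{df}
A fibration $X$ is \emph{soluble at} a closed point $v\in\P^1_k$ if $X(K_v^{\sh})\neq\emptyset$. Note that $K_v^{\sh}$ is the henselization of $k^s(t)$ at a closed point above $v$.

For $d\geq 0$, we say that $X$ \emph{satisfies $(\mathrm{L}_d)$} if $X(F)\neq\emptyset$ for every complete discretely valued field $F$ that contains $K$ and whose residue field is separably closed of $p$-degree $d$. If $X$ satisfies $(\mathrm{L}_d)$, then so does every $X_g$.
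\end{df}

\begin{prop}
\label{frob.1}
Assume that $k$ has $p$-degree $r$ with $1\leq r<\infty$, and let $X$ be a fibration satisfying $(\mathrm{L}_{r-1})$. Then there exist $\beta\in k$ and a power $q$ of $p$ such that $X_{s^q+\beta}$ is soluble at every closed point of $\A^1_k$.
\end{prop}
\begin{proof}
We work with closed points of $\A^1_{k^s}$. Their residue fields are separably closed. A nonempty smooth scheme over such a field has a rational point, so Hensel's lemma shows that $X$ is soluble at the points of $U_{k^s}$. Solubility is inherited by the points above them under any base change. It remains to treat the finite set $S:=\A^1_{k^s}-U_{k^s}$.

Let $t_1,\ldots,t_m\in k^s$ be the rational points in $S$. Since $k\cap(k^s)^p=k^p$, the condition $t_j-\beta\in(k^s)^p$ holds for $\beta$ in at most one coset of $k^p$ in $k$. The group $k/k^p$ is infinite. Hence we can choose $\beta\in k$ with $t_j-\beta\notin(k^s)^p$ for all $j$. Put $\sigma:=t-\beta$.

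Let $v\in S$. Its minimal polynomial in the variable $\sigma$ has the form
\[
\pi=\sigma^{p^n}-a,\qquad n\geq 0,\quad a\in k^s-(k^s)^p.
\]
Indeed, $a$ is not a $p$th power by irreducibility if $n>0$, and by the choice of $\beta$ if $n=0$. After the substitution $\sigma=s^q$, the polynomial $\pi=s^{qp^n}-a$ is still irreducible. There is thus a unique point above $v$. The henselization $F_q$ of $k^s(\sigma^{1/q})$ at this point has uniformizer $\pi$ and residue field $k^s(a^{1/qp^n})$.

It follows that $F_\infty:=\bigcup_qF_q$ is a henselian discretely valued field with uniformizer $\pi$ and residue field $\kappa:=k^s(a^{1/p^\infty})$. Extend $a$ to a $p$-basis $a,a_2,\ldots,a_r$ of $k^s$. Then $a_2,\ldots,a_r$ is a $p$-basis of $\kappa$. Hence $\kappa$ is separably closed of $p$-degree $r-1$.

By $(\mathrm{L}_{r-1})$, $X$ has a point over the completion of $F_\infty$. By Lemma \ref{local.1}, it has a point over $F_\infty$, and hence over $F_q$ for all large $q$. Choose $q$ large enough for every $v\in S$.
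\end{proof}

We verify the hypothesis of Proposition \ref{frob.1} in two cases.

\begin{lem}
\label{frob.2}
A fibration that is stably rational over $\ol{k}(t)$ satisfies $(\mathrm{L}_0)$.
\end{lem}
\begin{proof}
Such a fibration is separably rationally connected. A field $F$ as in $(\mathrm{L}_0)$ is isomorphic to $\kappa((\pi))$ with $\kappa$ algebraically closed. Every smooth projective separably rationally connected variety over $\kappa((\pi))$ has a rational point. This is \cite[Th\'eor\`eme 7.5]{CT}, a consequence of the theorem of de Jong and Starr \cite{dJS}.
\end{proof}

For Severi--Brauer varieties, one can instead use Lang's theorem \cite{Lang} that $\kappa((\pi))$ is a $C_1$ field. The next lemma is the usual argument with residue forms, due to Springer and extended to characteristic $2$ by Tietze \cite{Tie}.

\begin{lem}
\label{frob.3}
Assume $p=2$. A smooth quadric in $\P^{N-1}_K$ satisfies $(\mathrm{L}_d)$ if $N>2^{d+1}$.
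\end{lem}
\begin{proof}
Let $F$ be as in $(\mathrm{L}_d)$, with valuation $v$, uniformizer $\pi$, and residue field $\kappa$. Let $Q$ be an anisotropic quadratic form on $F^N$ with polar form $B$. We show $N\leq 2^{d+1}$.

For all $x,y\in F^N$, we have
\begin{equation}
\label{frob.3.1}
2v(B(x,y))\geq v(Q(x))+v(Q(y)).
\end{equation}
Otherwise $x$ and $y$ are linearly independent, and the Newton polygon of the polynomial $Q(Tx+y)$ has two distinct slopes. This polynomial then has a root in $F$, contrary to anisotropy.

By \eqref{frob.3.1}, $\Lambda_i:=\{x:v(Q(x))\geq i\}$ is a module over the valuation ring. It spans $F^N$ and contains no line. Since $F$ is complete, it is a lattice. We have $\Lambda_2=\pi\Lambda_0$, so
\[
N=\dim_\kappa\Lambda_0/\Lambda_1+\dim_\kappa\Lambda_1/\Lambda_2.
\]
Again by \eqref{frob.3.1}, $\pi^{-i}Q$ induces a quadratic form $Q_i$ on $\Lambda_i/\Lambda_{i+1}$, which is anisotropic by construction. Its polar form vanishes, because a separable quadratic polynomial over $\kappa$ has a root. Hence $Q_i$ is an injective Frobenius-semilinear map to $\kappa$. This gives $\dim_\kappa\Lambda_i/\Lambda_{i+1}\leq[\kappa:\kappa^2]=2^d$.
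\end{proof}

\section{Construction of rational multisections}

We now pass from local points to a global curve. All deformations take place in the smooth locus of a model over $\P^1_k$, so no smooth compactification of the total space is needed.

\begin{const}
\label{model}
Let $X$ be a fibration that is soluble at every closed point of $\A^1_k$ and has a point over $k((1/t))$. By Lemma \ref{local.1}, it has a point over the henselization of $K$ at $\infty$.

Extend $X_U\to U$ to a projective morphism to $\P^1_k$, and put $S:=\P^1_k-U$. N\'eron's smoothening theorem \cite[\S 3.1, Theorem 3]{BLR} states the following for a scheme of finite type with smooth generic fiber over a discrete valuation ring $R$: after finitely many blow-ups with centers in the special fiber, every point with values in the strict henselization of $R$ lifts to the smooth locus. We apply this to $\cO_v$ for each $v\in S$, and we obtain a projective morphism $\ol{\cX}\to\P^1_k$. Let
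\[
\rho\colon\cX\to\P^1_k
\]
be its smooth locus. Then $\cX$ is a smooth quasi-projective $k$-scheme with the following properties.
\begin{enumerate}
\item[(i)] $\cX$ and $\ol{\cX}$ agree with $X_U$ over $U$.
\item[(ii)] The fiber $\cX_v$ is nonempty for every $v\in S$.
\item[(iii)] There is a point $x\in\cX_\infty(k)$, which we fix.
\end{enumerate}
For (ii) and (iii), specialize the given local points using properness.
\end{const}

\begin{prop}
\label{section}
In Construction \ref{model}, assume that $X$ is rational over $\ol{k}(t)$. Then there exist a finite separable extension $L/k$ and a morphism $f\colon\P^1_L\to\cX_L$ such that
\begin{equation}
\label{section.1}
f(\infty)=x,\qquad\deg(\rho f)=1,\qquad H^1(\P^1_L,f^*T_{\cX}(-1))=0.
\end{equation}
\end{prop}
\begin{proof}
The scheme of morphisms $\P^1\to\cX$ sending $\infty$ to $x$ is locally of finite type over $k$. The last two conditions in \eqref{section.1} define an open subscheme of it, which is smooth over $k$ by \cite[Theorem II.1.7]{Kol96}. A nonempty smooth $k$-scheme has a $k^s$-point. It is therefore enough to construct $f$ over $\ol{k}$.

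Put $K':=\ol{k}(t)$ and $n:=\dim X$. Choose an open immersion $\varphi\colon V\to X_{K'}$, where $V$ is a dense open subscheme of $\A^n_{K'}$. Let $S'\subset\P^1(\ol{k})$ be the preimage of $S$. For $y\in S'$, choose $x_y\in\cX_y(\ol{k})$, with $x_\infty=x$.

Let $K'_y$ be the completion of $K'$ at $y$. The points of $X(K'_y)$ that specialize to $x_y$ form an open subset. It is nonempty by Hensel's lemma, so it is Zariski dense and meets $\varphi(V)$. Weak approximation in $K'$ yields $a\in V(K')$ such that $\varphi(a)$ specializes to $x_y$ for every $y\in S'$.

Next, we move $a$ in a family. Let $\lambda=(\lambda_1,\ldots,\lambda_n)$ be indeterminates, and put $E:=\ol{k}(\lambda)$. For each $y\in S'$, take finitely many generators $z_i$ of the coordinate ring of an affine neighborhood of $x_y$ in $\cX_{\ol{k}}$. The rational functions $z_i\circ\varphi$ are regular at $a$. Hence if $h\in K'-\{0\}$ vanishes to sufficiently high order at all points of $S'$, then
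\[
z_i(\varphi(a+h\lambda))-z_i(\varphi(a))\in E(t)
\]
vanishes at $y$ for all $i$ and $y$. Fix such an $h$. The point $\varphi(a+h\lambda)\in X(E(t))$ extends to a section of $\ol{\cX}_E\to\P^1_E$, and this section passes through $x_y$ for every $y\in S'$. By (i), it factors through $\cX_E$. We spread it out to a morphism
\[
\Psi\colon\Lambda\times\P^1_{\ol{k}}\to\cX_{\ol{k}}
\]
over $\P^1_{\ol{k}}$ that contracts $\Lambda\times\{\infty\}$ to $x$, where $\Lambda\subset\A^n_{\ol{k}}$ is dense open.

Choose $\lambda_0\in\Lambda(\ol{k})$ with $a+h\lambda_0\in V(K')$, and put $f:=\Psi(\lambda_0,-)$. Differentiating $\Psi$ in the direction of $\Lambda$ gives a map
\[
\cO^{n}\to f^*T_{\cX/\P^1}.
\]
It is an isomorphism at the generic point, since $h\neq0$ and $\varphi$ is an open immersion. It vanishes at $\infty$, since $\Lambda\times\{\infty\}$ is contracted. Hence every line bundle summand of $f^*T_{\cX/\P^1}$ has positive degree. The bundle $f^*T_\cX$ is an extension of $\cO(2)$ by $f^*T_{\cX/\P^1}$, so \eqref{section.1} holds.
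\end{proof}

The following is the argument of Koll\'ar \cite{Kol99}. We include it because $\cX$ is not proper.

\begin{prop}
\label{comb}
In Proposition \ref{section}, assume that $k$ is large. Then $X$ has a rational multisection.
\end{prop}
\begin{proof}
Embed $\Spec(L)$ as a closed point of the special fiber of $\P^1_{k[[\epsilon]]}$, and let $C$ be the blow-up at this point. The special fiber $C_0$ of $C$ is obtained by gluing $\P^1_k$ and the exceptional curve $\P^1_L$ along $\Spec(L)$. We choose the coordinate on $\P^1_L$ so that the gluing point is $\infty$. Let $f_0\colon C_0\to\cX$ be constant with value $x$ on $\P^1_k$ and equal to $f$ on $\P^1_L$. The exact sequence
\[
0\to f^*T_\cX(-1)\to f_0^*T_\cX\to T_{\cX,x}\otimes_k\cO_{\P^1_k}\to0
\]
shows $H^1(C_0,f_0^*T_\cX)=0$.

Since $\cX$ is smooth, $f_0$ extends successively to all infinitesimal neighborhoods of $C_0$ in $C$. Since $C$ is proper over $k[[\epsilon]]$ and $\cX$ is separated of finite type, these extensions come from a morphism $C\to\cX$ by \cite[Th\'eor\`eme 5.4.1]{EGA3}.

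The pullback of $\rho^*\cO(1)$ has degree $[L:k]$ on $C_0$, and hence on the generic fiber $\P^1_{k((\epsilon))}$. The morphisms of this degree form an open subscheme of $\Hom(\P^1_k,\cX)$. It is locally of finite type over $k$ and has a $k((\epsilon))$-point. Since $k$ is large, it has a $k$-point $f'\colon\P^1_k\to\cX$. Then $g:=\rho f'$ is nonconstant, and $f'$ gives a $k(s)$-point of $X_g$.
\end{proof}

\begin{thm}
\label{main.1}
Let $k$ be a large field of finite $p$-degree $r$, and let $X$ be a locally pointed fibration that is stably rational over $\ol{k}(t)$. If $r\geq1$, assume that $X$ satisfies $(\mathrm{L}_{r-1})$. Then $X$ has a rational multisection.
\end{thm}
\begin{proof}
Replacing $X$ by its product with a projective space, we may assume that it is rational over $\ol{k}(t)$. A rational multisection of $X_g$ gives one of $X$. By Lemma \ref{local.2}, we may therefore assume that $X$ has a point over $k((1/t))$.

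If $r=0$, then $K_v^{\sh}$ contains $\ol{k}(t)$, so $X$ is soluble at every $v$. If $r\geq1$, then we make $X$ soluble at every closed point of $\A^1_k$ by Proposition \ref{frob.1}. The substitution $t=s^q+\beta$ embeds $k((1/t))$ into $k((1/s))$, so the point at infinity survives. Now apply Construction \ref{model} and Proposition \ref{comb}.
\end{proof}

\begin{cor}
\label{main.2}
Let $k$ be a large field with $[k:k^p]\leq p$. Then every locally pointed fibration that is stably rational over $\ol{k}(t)$ has a rational multisection.
\end{cor}
\begin{proof}
Combine Theorem \ref{main.1} and Lemma \ref{frob.2}.
\end{proof}

Over a separably closed field, the multisection can be chosen purely inseparable. This is a substitute for Tsen's theorem.

\begin{cor}
Let $k$ be separably closed with $[k:k^p]=p$, and let $X$ be a fibration that is stably rational over $\ol{k}(t)$. Then there exist a generator $\sigma$ of $K$ over $k$ and a power $q$ of $p$ such that $X(k(\sigma^{1/q}))\neq\emptyset$.
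\end{cor}
\begin{proof}
As above, we may assume that $X$ is rational over $\ol{k}(t)$. Change the coordinate $t$ so that $X$ has good reduction at $\infty$. Then $X$ has a point over $k((1/t))$ by Hensel's lemma. Apply Lemma \ref{frob.2} and Propositions \ref{frob.1} and \ref{section}. Here $L=k$, and $\rho f$ is an automorphism of $\P^1_k$, so $f$ determines a section.
\end{proof}

\section{Fibrations without rational multisections}

The base $\P^1_k$ allows us to lower the $p$-degree of a residue field by one. In this section, we show that two independent directions of imperfection already produce an obstruction that no rational cover removes. The field $k$ need not be large.

\begin{df}
\label{counter.1}
Let $b=(b_1,\ldots,b_d)$ be a $p$-independent tuple in a field $E$, with $d\geq1$. For $u=(u_I)$ indexed by $I\in\{0,\ldots,p-1\}^d$, we set
\[
\Phi_b(u):=\sum_Ib^Iu_I^p-u_0.
\]
Let $\Phi_b(E)$ be the set of values of $\Phi_b$ on tuples in $E$. It is an additive subgroup of $E$.

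Let $f\in E$. If $d=1$, we denote by $[f,b)$ the cyclic $E$-algebra with generators $x,y$ and relations
\[
x^p-x=f,\qquad y^p=b,\qquad xy-yx=y.
\]
If $p=2$, we denote by $Q_{b,f}$ the quadratic Pfister form
\[
Q_{b,f}:=\sum_Ib^I(x_I^2+x_Iy_I+fy_I^2),
\]
which has dimension $2^{d+1}$.
\end{df}

The following criteria are classical.

\begin{lem}
\label{counter.2}
The algebra $[f,b)$ is split if and only if $f\in\Phi_b(E)$. The form $Q_{b,f}$ is isotropic if and only if $f\in\Phi_b(E)$.
\end{lem}
\begin{proof}
The algebra is split if and only if the multiplication action of the field $E(y)$ on itself extends to an action of $[f,b)$. Put $D:=y\,d/dy$. The $E$-linear operators $x$ on $E(y)$ with $xy-yx=y$ are those of the form $D+u$ with $u=\sum_iu_iy^i\in E(y)$. Since $D^p=D$, Jacobson's formula gives
\[
(D+u)^p-(D+u)=u^p+D^{p-1}(u)-u=\Phi_b(u_0,\ldots,u_{p-1}).
\]
This proves the first claim.

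Let $W$ be the subspace defined by $y_I=0$ for all $I\neq0$. On $W$, the form $Q_{b,f}$ is
\[
\sum_Ib^Ix_I^2+x_0y_0+fy_0^2.
\]
By $p$-independence, it has no nontrivial zero with $y_0=0$. Hence it has a nontrivial zero if and only if $f\in\Phi_b(E)$. Finally, an isotropic quadratic Pfister form is hyperbolic \cite[Corollary 9.10]{EKM}. In that case $Q_{b,f}$ vanishes on a subspace of dimension $2^d$, which meets $W$ nontrivially because $\dim W=2^d+1$.
\end{proof}

\begin{lem}
\label{counter.3}
Let $k_1$ be a field with $p$-basis $\mathcal{B}$, and put $E:=k_1(z)$. Let $b_1,\ldots,b_d\in\mathcal{B}$ and $c\in\mathcal{B}\cup\{z\}$ be distinct. If $g\in E$ satisfies $cg^{p^2}\in\Phi_b(E)$, then $g\in k_1[z]$.
\end{lem}
\begin{proof}
The set $\mathcal{B}\cup\{z\}$ is a $p$-basis of both $k_1[z]$ and $E$. Write $h\in E$ as $\sum_\mu\mu h_\mu^p$, where $\mu$ runs over the monomials in this set with exponents less than $p$, and put $\ell(h):=h_1$. Let $\partial$ be the derivation of $E$ that sends $c$ to $1$ and kills the other elements of the $p$-basis.

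Both $\ell$ and $\partial$ preserve $k_1[z]$, and we have $\ell(a^ph)=a\ell(h)$. Hence they preserve every local ring of $k_1[z]$. If $v$ is the valuation at a closed point of $\A^1_{k_1}$, it follows that
\begin{equation}
\label{counter.3.1}
v(\ell(h))\geq\lfloor v(h)/p\rfloor,\qquad v(\partial h)\geq v(h)-1.
\end{equation}

Write $cg^{p^2}=\Phi_b(u)$, and put $w:=\sum_Ib^Iu_I^p$. Then $\ell(w)=u_0$ and $\partial w=0$, so
\[
w-\ell(w)=cg^{p^2},\qquad-\partial u_0=g^{p^2}.
\]
Assume $v(g)=-e<0$. If $v(w)<-ep^2$, then $v(\ell(w))>v(w)$ by \eqref{counter.3.1}, and the first equation gives $v(cg^{p^2})<-ep^2$. This is impossible. Hence $v(w)\geq-ep^2$, and therefore $v(u_0)\geq-ep$. The second equation now gives $-ep^2\geq-ep-1$, which is false. Thus $g$ has no pole on $\A^1_{k_1}$.
\end{proof}

\begin{prop}
\label{counter.4}
Let $b_1,\ldots,b_d,c$ be $p$-independent in $k$. Then $cg^{p^2}\notin\Phi_b(k(s))$ for every $g\in k(s)-k$.
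\end{prop}
\begin{proof}
Otherwise, Lemma \ref{counter.3} applied with $z=s$ and with $z=1/s$ gives $g\in k[s]\cap k[1/s]=k$.
\end{proof}

\begin{rmk}
\label{counter.5}
Let $k:=k_1(c)$ be a rational function field, and let $b$ be a $p$-independent tuple in $k_1$. Then every $k$-point of the smooth hypersurface $\Phi_b(u)=ct^{p^2}$ has $t=0$.

Indeed, Lemma \ref{counter.3} with $z=c$ shows $t\in k_1[c]$. If $t\neq0$, then the degree of $ct^{p^2}$ in $c$ is positive and prime to $p$. On the other hand, $\sum_Ib^Iu_I^p$ has degree $p\max_I\deg u_I$ by $p$-independence. Hence the degree of $\Phi_b(u)$ is divisible by $p$ whenever it is positive.

For the surface \eqref{intro.1}, the fiber $t=0$ is a smooth conic through the origin, so it has infinitely many rational points.
\end{rmk}

\begin{thm}
\label{sharp.1}
For a large field $k$, the following conditions are equivalent.
\begin{enumerate}
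\item $[k:k^p]\leq p$.
\item Every locally pointed fibration that is stably rational over $\ol{k}(t)$ has a rational multisection.
\item Every locally pointed Severi--Brauer variety over $K$ has a $k$-unirational total space.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) This is Corollary \ref{main.2}.

(2)$\Rightarrow$(3) By Tsen's theorem, a Severi--Brauer variety over $\ol{k}(t)$ is a projective space. Use Lemma \ref{local.3}.

(3)$\Rightarrow$(1) Assume that $b,c\in k$ are $p$-independent, and let $X$ be the Severi--Brauer variety of $[ct^{p^2},b)$. It is locally pointed, since $x^p-x=ct^{p^2}$ has a root in $k((t))$. It has no rational multisection by Lemma \ref{counter.2} and Proposition \ref{counter.4}. By Lemma \ref{local.3}, its total space is not unirational.
\end{proof}

\begin{thm}
\label{sharp.2}
Let $k$ be a large field of characteristic $2$, and let $N\geq3$. Then every locally pointed smooth quadric in $\P^{N-1}_K$ has a $k$-unirational total space if and only if $N>[k:k^2]$.
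\end{thm}
\begin{proof}
Assume $N>[k:k^2]=2^r$. A smooth quadric in $\P^{N-1}_K$ is rational over $\ol{k}(t)$ by Tsen's theorem. If $r\geq1$, it satisfies $(\mathrm{L}_{r-1})$ by Lemma \ref{frob.3}. Theorem \ref{main.1} and Lemma \ref{local.3} give the claim.

Assume $N\leq[k:k^2]$, where the right-hand side may be infinite. Choose $d\geq1$ with $N\leq2^{d+1}\leq[k:k^2]$, and choose $2$-independent elements $b_1,\ldots,b_d,c\in k$. We define a subform $Q$ of $Q_{b,ct^4}$ of dimension $N$ as follows. Take $\lfloor N/2\rfloor$ of the binary summands, including the one with $I=0$. If $N$ is odd, add the term $b^Jx_J^2$ of one further summand.

The form $Q$ defines a smooth quadric $X$. It is locally pointed, since $x_0^2+x_0y_0+ct^4y_0^2$ is isotropic over $k((t))$. For every $g\in k(s)-k$, the form $Q_{b,cg^4}$ is anisotropic by Lemma \ref{counter.2} and Proposition \ref{counter.4}. Hence $X$ has no rational multisection, and Lemma \ref{local.3} applies.
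\end{proof}

\section{Polynomial equations over arbitrary fields}

When the only bad fibers lie at infinity, a rescaled Frobenius substitution already produces a section. No deformation is required, so $k$ need not be large.

\begin{prop}
\label{affine.1}
Let $b=(b_1,\ldots,b_r)$ be a $p$-basis of $k$ with $r\geq1$, and let $f\in k[t_1,\ldots,t_n]$ satisfy $f(0)=0$. Then there exist $c_1,\ldots,c_n\in k^\times$ and a power $q$ of $p$ such that
\[
f(c_1s_1^q,\ldots,c_ns_n^q)\in\Phi_b(k(s_1,\ldots,s_n)).
\]
\end{prop}
\begin{proof}
Write $a\in k$ as $\sum_Ib^Ia_I^p$, and put $\ell(a):=a_0$. For every rational function $h$, we have
\begin{equation}
\label{affine.1.1}
ah^p-\ell(a)h=\Phi_b((a_Ih)_I).
\end{equation}
Substitutions of the allowed form are closed under composition and send values of $\Phi_b$ to values of $\Phi_b$. We may therefore apply them to $f$ and change $f$ by values of $\Phi_b$.

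We use induction on the number of monomials of $f=\sum_\alpha a_\alpha t^\alpha$. Repeated use of \eqref{affine.1.1} does not increase this number, and it reduces us to the case where no exponent vector $\alpha$ of $f$ is divisible by $p$. If $f=0$, we are done.

Otherwise, choose an exponent vector $\gamma$ of $f$. After renumbering the variables, $p$ does not divide $\gamma_1$. The group $k^\times/k^{\times p}$ is killed by $p$, so there is $c\in k^\times$ with $a_\gamma c^{\gamma_1}\in b_1k^{\times p}$. In particular, $\ell(a_\gamma c^{\gamma_1})=0$. By \eqref{affine.1.1}, the polynomial $f(cs_1^p,s_2^p,\ldots,s_n^p)$ differs by a value of $\Phi_b$ from
\[
\sum_\alpha\ell(a_\alpha c^{\alpha_1})s^\alpha,
\]
which has fewer monomials than $f$.
\end{proof}

\begin{cor}
\label{affine.2}
In Proposition \ref{affine.1}, let $X$ be the Severi--Brauer variety of $[f,b)$ if $r=1$, or the quadric defined by $Q_{b,f}$ if $p=2$. In both cases $X$ is a variety over $k(t_1,\ldots,t_n)$, and its function field is unirational over $k$.
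\end{cor}
\begin{proof}
By Proposition \ref{affine.1} and Lemma \ref{counter.2}, $X$ acquires a point over $k(s_1,\ldots,s_n)$. It is then rational over this field.
\end{proof}

By Proposition \ref{counter.4}, the conclusion of Proposition \ref{affine.1} fails for every $p$-independent tuple $b$ that is not a $p$-basis.

\begin{quest}
Does Theorem \ref{thm.A} hold for all separably rationally connected fibrations? The local input, Lemma \ref{frob.2}, is valid in this generality. Rationality is needed only in Proposition \ref{section}, most seriously for weak approximation at the bad fibers.
\end{quest}

\end{document}
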